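\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}

\title{A short proof of Courtade's bounds on the Poincar\'e constant\\ for convolution measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Courtade's Shearer-type inequality for the Poincar\'e constant of a convolution. The proof applies Pythagoras' theorem twice to martingale increments, and needs neither Shearer's lemma nor the Hoeffding decomposition. The same increments give short proofs of stronger forms of Courtade's other two theorems: a stability estimate valid for every covering family, and convergence of the Poincar\'e constant along the central limit theorem at the optimal order $1/n$.
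\end{abstract}

\section{Introduction}

Write $\mathcal{P}(\R^d)$ for the Borel probability measures on $\R^d$. The Poincar\'e constant of $\mu\in\mathcal{P}(\R^d)$ is the least $C_p(\mu)\in[0,\infty]$ such that
\begin{align}
\Var_\mu(f)\leq C_p(\mu)\int_{\R^d}|\nabla f|^2\,d\mu \label{eq:PI}
\end{align}
for every locally Lipschitz $f:\R^d\to\R$ for which the integral is finite. We set $|\nabla f|=\infty$ where $f$ is not differentiable, which matters only if $\mu$ has a singular part. It is enough to test \eqref{eq:PI} on bounded functions: replace $f$ by $k\tanh(f/k)$ and use Fatou's lemma in the formula $\Var_\mu(f)=\frac12\iint (f(x)-f(y))^2\,d\mu(x)\,d\mu(y)$.

Dilating a measure by $a$ multiplies its Poincar\'e constant by $a^2$, and a classical estimate \cite{BU} says that $C_p(\mu\star\nu)\leq C_p(\mu)+C_p(\nu)$. Courtade \cite{C18} extended this subadditivity to overlapping groups of summands, and deduced that $C_p$ is monotone along the central limit theorem. Building on work of Johnson \cite{J}, he also proved a stability estimate for subadditivity and a rate of convergence.

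The proof in \cite{C18} establishes Shearer's lemma for relative entropy and then linearizes it to obtain an inequality for variances. Later work also goes through entropy. In \cite{C24} the variance inequality is obtained by linearizing a Brascamp--Lieb-type inequality, and Courtade and Wang \cite{CW} use Shearer's lemma to treat the log-Sobolev constant. The variance inequality can also be reached through the Hoeffding decomposition \cite{H,ES}, which is how Madiman and Barron \cite{MB} proved its dual form.

The main purpose of this note is to prove Courtade's inequality with less. Our only tool is the orthogonality of martingale increments, borrowed from the textbook proof of the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. The point is that subtracting from a function its average over a block of variables leaves the increments in that block unchanged. Section \ref{sec:short} contains the whole proof. Section \ref{sec:stab}, which is not needed for it, uses the same increments to shorten and sharpen the results on stability and convergence.

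\section{Presentation of Results}

\subsection{The bound for convolution measures}

The main theorem of \cite{C18} reads as follows.

\begin{theorem}[{\cite[Theorem 1]{C18}}]\label{thm:main}
Let $\mu_1,\dots,\mu_n\in\mathcal{P}(\R^d)$, and for $S\subset[n]:=\{1,\dots,n\}$ write $\mu_S$ for the convolution of the $\mu_i$ with $i\in S$. Let $\mathcal{C}$ be a family of subsets of $[n]$ such that each $i\in[n]$ belongs to at least $t\geq 1$ of its members. Then
\begin{align}
C_p(\mu_{[n]})\leq\frac1t\sum_{S\in\mathcal{C}}C_p(\mu_S). \label{eq:main}
\end{align}
\end{theorem}

We recall two consequences, both from \cite{C18}.

\begin{example}
Let $\nu_n$ be the law of $n^{-1/2}(X_1+\dots+X_n)$, where the $X_i$ are i.i.d. For $n\geq 2$, the family of all subsets of size $n-1$ has $t=n-1$, and gives $C_p(\nu_n)\leq C_p(\nu_{n-1})$.
\end{example}

\begin{example}
Add an $(n+1)$st summand with law $\gamma_{\delta^2}=N(0,\delta^2\mathrm{I})$. The pairs $\{i,n+1\}$, $i\in[n]$, have $t=1$, and give $C_p(\nu_n\star\gamma_{\delta^2/n})\leq C_p(\nu_1\star\gamma_{\delta^2})$.
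\end{example}

\subsubsection{Non-Euclidean settings}

Our proof covers the abstract version of the theorem as well. Let $\mathcal{X}$ be a Polish space with a measurable abelian group operation, and let $\mathcal{A}$ be a translation-invariant class of bounded measurable functions on $\mathcal{X}$. Suppose each $f\in\mathcal{A}$ is assigned a measurable function $|\nabla f|\geq0$, in such a way that $|\nabla(f(\cdot+y))|=|\nabla f|(\cdot+y)$ for all $y\in\mathcal{X}$. The local slope for a translation-invariant metric is one example. Write $C_p(\mu;\mathcal{A})$ for the best constant in \eqref{eq:PI} over $f\in\mathcal{A}$.

\begin{theorem}[{\cite[Theorem 2]{C18}}]\label{thm:group}
For Borel probability measures $\mu_1,\dots,\mu_n$ on $\mathcal{X}$, and $\mathcal{C}$, $t$ as in Theorem \ref{thm:main},
\[
C_p(\mu_{[n]};\mathcal{A})\leq\frac1t\sum_{S\in\mathcal{C}}C_p(\mu_S;\mathcal{A}).
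\]
\end{theorem}

\subsection{Stability and convergence of the Poincar\'e constant}

Let $\sigma^2(\mu)$ be the top eigenvalue of the covariance matrix of $\mu\in\mathcal{P}(\R^d)$. Testing \eqref{eq:PI} on linear functions gives $\sigma^2(\mu)\leq C_p(\mu)$. A gap in this inequality forces a gap in \eqref{eq:main}.

\begin{theorem}\label{thm:stable}
In the setting of Theorem \ref{thm:main}, put
\[
B=\frac1t\sum_{S\in\mathcal{C}}C_p(\mu_S),\qquad
b_j=\frac1t\sum_{S\in\mathcal{C}:\,j\notin S}C_p(\mu_S),\qquad
\kappa=\Big(\sum_{j=1}^n\frac1{b_j}\Big)^{-1},
\]
with $\kappa=0$ if some $b_j$ vanishes. If $B<\infty$ and $\mu_{[n]}$ is not a point mass, then
\[
C_p(\mu_{[n]})\leq B-\kappa\left(1-\frac{\sigma^2(\mu_{[n]})}{C_p(\mu_{[n]})}\right).
\]
\end{theorem}

For two measures and $\mathcal{C}=\{\{1\},\{2\}\}$, with $c=C_p(\mu\star\nu)$ and $\sigma^2=\sigma^2(\mu\star\nu)$, this says
\[
c\leq C_p(\mu)+C_p(\nu)-\frac{C_p(\mu)C_p(\nu)}{C_p(\mu)+C_p(\nu)}\cdot\frac{c-\sigma^2}{c}.
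\]
Theorem 3 of \cite{C18} is the same inequality with the last factor replaced by
\[
\frac{(c-\sigma^2)^2}{(c-\sigma^2)^2+c\sigma^2}=\frac{(c-\sigma^2)^2}{c(c-\sigma^2)+\sigma^4}\leq\frac{c-\sigma^2}{c},
\]
so it follows from Theorem \ref{thm:stable}. Stability for general families $\mathcal{C}$ was left open there.

Now consider standardized sums of i.i.d.\ isotropic vectors with finite Poincar\'e constant. Johnson \cite{J} proved that $C_p(\nu_n)\to1$ in dimension one, assuming finite Fisher information. Courtade proved $C_p(\nu_n)-1=O(1/\log n)$ in every dimension without that assumption. He pointed out that this is also the rate Johnson's argument delivers, and suggested $1/n$ as the true order. The next theorem confirms this; we are not aware of an earlier proof.

\begin{theorem}\label{thm:rate}
Let $X_1,\dots,X_n$ be independent random vectors in $\R^d$, each with identity covariance and Poincar\'e constant at most $C<\infty$. The law $\nu_n$ of $n^{-1/2}(X_1+\dots+X_n)$ satisfies
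\[
C_p(\nu_n)-1\leq\frac{2}{n+1}\,(C-1).
\]
\end{theorem}

\begin{remark}
For every integer $k\geq0$, the number $2/(2^k+1)$ is at most $(3/4)^k$ and at most $7/(k+7)$. Hence Theorem \ref{thm:rate} implies both estimates of \cite[Theorem 4]{C18}.
\end{remark}

\begin{remark}
The order $1/n$ cannot be improved, as noted in \cite{CW}. For a direct check, take $d=1$ and centered i.i.d.\ summands with third moment $m_3\neq0$. The test function $x+m_3x^2/(4\sqrt n)$ gives $C_p(\nu_n)-1\geq m_3^2/(4n+m_3^2)$.
\end{remark}

\section{Proofs of main results}

\subsection{A variance identity and the proof of Theorems \ref{thm:main} and \ref{thm:group}}\label{sec:short}

Let $X_i\sim\mu_i$ be independent and put $U=X_1+\dots+X_n$. For a bounded function $Z$ of $(X_1,\dots,X_n)$, let $\EE_SZ$ be its average over the variables $(X_i)_{i\in S}$ with the others held fixed, and let
\[
\Delta_iZ=\EE[Z\mid X_1,\dots,X_i]-\EE[Z\mid X_1,\dots,X_{i-1}].
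\]
These increments add up to $Z-\EE Z$. They are orthogonal, because given $X_1,\dots,X_{i-1}$ the $i$th has mean zero and the earlier ones are constant. Thus
\begin{align}
\Var(Z)=\sum_{i=1}^n\EE|\Delta_iZ|^2. \label{eq:pyth}
\end{align}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:group}]
We may assume that the constants on the right are finite. Let $f$ be a bounded test function and $F=f(U)$. If $i\in S$, then $\EE_SF$ does not involve $X_i$, so $\Delta_i\EE_SF=0$ by independence. Therefore, for $S\in\mathcal{C}$,
\begin{align}
\sum_{i\in S}\EE|\Delta_iF|^2=\sum_{i\in S}\EE|\Delta_i(F-\EE_SF)|^2\leq\EE|F-\EE_SF|^2\leq C_p(\mu_S)\,\EE|\nabla f(U)|^2. \label{eq:key}
\end{align}
The first inequality is \eqref{eq:pyth} for $Z=F-\EE_SF$. The second is the Poincar\'e inequality for $\mu_S$, applied to $f(\cdot+y)$ and averaged over $y=\sum_{j\notin S}X_j$. Now sum over $S\in\mathcal{C}$. Each $i$ occurs at least $t$ times on the left, so \eqref{eq:pyth} for $Z=F$ gives
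\[
t\Var(f(U))\leq\sum_{S\in\mathcal{C}}C_p(\mu_S)\,\EE|\nabla f(U)|^2 .
\]
For Theorem \ref{thm:group}, take $f\in\mathcal{A}$ and read $C_p(\,\cdot\,;\mathcal{A})$ for $C_p$.
\end{proof}

\begin{remark}
The proof in \cite{C18} has four steps with no counterpart here: the chain rule for relative entropy, which calls for disintegration; the convexity of relative entropy; a second-order expansion of the resulting inequality; and a passage to the complementary family of sets. The alternative route constructs the $2^n$ Hoeffding components of $F$, proves that they are orthogonal, and determines how each $\EE_S$ acts on them. Above, apart from the hypotheses, the only estimate is to drop the terms $i\notin S$ from a sum of $n$ squares.
\end{remark}

\begin{remark}
We claim only the shortcut. The inequality $t\Var(F)\leq\sum_{S\in\mathcal{C}}\EE|F-\EE_SF|^2$ implicit in the proof is known \cite{C18,C24}, and the increments $\Delta_i$ are the quadratic analogue of the chain-rule terms in Shearer's lemma. The closest earlier argument is the martingale proof of the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, which treats singletons by bounding each increment with Jensen's inequality. Doing this for each $i\in S$ separately would lose a factor $|S|$. In \eqref{eq:key} nothing of the kind is lost, because all these increments belong to the single function $F-\EE_SF$.
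\end{remark}

\subsection{Proof of Theorems \ref{thm:stable} and \ref{thm:rate}}\label{sec:stab}

For a random vector we write $\Var(Z)=\EE|Z-\EE Z|^2$, so that \eqref{eq:pyth} still holds, and we abbreviate $\EE_{\{j\}}$ to $\EE_j$.

It suffices to test \eqref{eq:PI} on $C_c^\infty(\R^d)$. Indeed, a bounded test function can be multiplied by a smooth cutoff $\chi(x/R)$ and then mollified. Both operations approximate the function and its gradient in $L^2(\mu)$. For the second, this is because the gradients of the mollifications of a Lipschitz function are uniformly bounded and converge to its gradient at every point of differentiability. From now on
\[
f\in C_c^\infty(\R^d),\qquad F=f(U),\qquad G=\nabla f(U),
\]
and we may differentiate under expectations.

The idea of tracking $\Var(G)$ and comparing $f$ with a linear function comes from \cite{J,C18}. The following lemma takes the place of the Lax--Milgram argument in \cite{C18}.

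\begin{lemma}\label{lem:linear}
Let $C_p(\mu)\leq C<\infty$ and $\sigma^2=\sigma^2(\mu)$. If $h$ is smooth with bounded gradient, $m=\int\nabla h\,d\mu$, and $0<\theta\leq1$, then
\[
\Var_\mu(h)\leq\big(\theta C+(1-\theta)\sigma^2\big)\Big(|m|^2+\frac1\theta\Var_\mu(\nabla h)\Big).
\]
\end{lemma}

\begin{proof}
Write $V=\Var_\mu(\nabla h)$. Split off the linear function $(1-\theta)\,m\cdot x$ from $h$, and apply \eqref{eq:PI} to the remainder, whose gradient is $\theta m+(\nabla h-m)$. By the triangle inequality,
\[
\sqrt{\Var_\mu(h)}\leq(1-\theta)\sigma|m|+\sqrt{C(\theta^2|m|^2+V)}.
\]
The right side is the inner product of $\big(\sqrt{1-\theta}\,\sigma,\ \sqrt{\theta C}\big)$ and $\big(\sqrt{1-\theta}\,|m|,\ \sqrt{\theta|m|^2+V/\theta}\big)$. Apply Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Put $c=C_p(\mu_{[n]})$ and $\sigma^2=\sigma^2(\mu_{[n]})$. By Theorem \ref{thm:main} we have $0<\sigma^2\leq c\leq B$, and we may assume $\kappa>0$. Normalize $f$ so that $\EE|G|^2=1$.

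Let $g(x)=\EE f(x+X_n)$. Then $g(U-X_n)=\EE_nF$ has the same first $n-1$ increments as $F$, and $\nabla g(U-X_n)=\EE_nG$. So if $n\notin S$, we may apply \eqref{eq:key} to $g$ and the first $n-1$ summands, obtaining
\[
\sum_{i\in S}\EE|\Delta_iF|^2\leq C_p(\mu_S)\,\EE|\EE_nG|^2=C_p(\mu_S)\big(1-\EE|G-\EE_nG|^2\big).
\]
Use this bound for the sets of $\mathcal{C}$ that miss $n$, and \eqref{eq:key} for the rest. Summing gives the case $j=n$ of
\[
\Var(F)\leq B-b_j\,\EE|G-\EE_jG|^2,
\]
and the other cases follow by reordering the summands. Since $\Delta_jG=\Delta_j(G-\EE_jG)$, identity \eqref{eq:pyth} now yields
\[
\Var(G)\leq\sum_{j=1}^n\EE|G-\EE_jG|^2\leq\frac{B-\Var(F)}{\kappa}.
\]

Fix $0<\theta<1$ and put $\alpha=\theta c+(1-\theta)\sigma^2$. As $|\EE G|^2=1-\Var(G)$, Lemma \ref{lem:linear} for $\mu_{[n]}$ gives
\[
\Var(F)\leq\alpha\Big(1+\frac{1-\theta}{\theta}\cdot\frac{B-\Var(F)}{\kappa}\Big).
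\]
Choose test functions with $\Var(F)\to c$, subtract $\alpha$, and divide by $1-\theta$. The result is $c-\sigma^2\leq\alpha(B-c)/(\theta\kappa)$. Letting $\theta\uparrow1$ gives $\kappa(c-\sigma^2)\leq c(B-c)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put $\theta=2/(n+1)$, $\alpha=1+\theta(C-1)$, and
\[
M_i=\EE[G\mid X_1,\dots,X_i],\qquad N_i=\EE[G\mid X_{i+1},\dots,X_n].
\]
Fix $X_1,\dots,X_{i-1}$ and regard $\EE[F\mid X_1,\dots,X_i]$ as a function of $X_i$. Its gradient is $M_i$, whose mean over $X_i$ is $M_{i-1}$. Applying Lemma \ref{lem:linear} to the law of $X_i$ and then averaging gives
\[
\EE|\Delta_iF|^2\leq\alpha\Big(\EE|M_{i-1}|^2+\frac{n+1}{2}\,\EE|\Delta_iG|^2\Big).
\]
We have $\EE|M_i|^2=|\EE G|^2+\Var(M_i)$, and $M_0$ is constant. Summing over $i$ and using \eqref{eq:pyth}, we get
\[
\Var(F)\leq\alpha\Big(n|\EE G|^2+\sum_{i=1}^{n-1}\Var(M_i)+\frac{n+1}{2}\Var(G)\Big).
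\]
Reversing the order of the summands gives the same bound with $N_i$ in place of $M_i$. By independence, $M_i-\EE G$ and $N_i-\EE G$ are the projections of $G-\EE G$ onto two orthogonal subspaces, so $\Var(M_i)+\Var(N_i)\leq\Var(G)$. Averaging the two bounds therefore gives
\[
\Var(F)\leq\alpha\Big(n|\EE G|^2+\frac{n-1}{2}\Var(G)+\frac{n+1}{2}\Var(G)\Big)=n\alpha\,\EE|G|^2.
\]
Thus the law of $U$ has Poincar\'e constant at most $n\alpha$, and $C_p(\nu_n)\leq\alpha$ by scaling.
\end{proof}

\begin{remark}
Estimating the martingale increments of a function of a sum one summand at a time is also how Johnson and Barron \cite{JB} obtained the order $1/n$ for Fisher information. See Maitre \cite{M} for a dimension-free version of their result.
\end{remark}

\end{document}
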